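\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\PT}{{\mathcal P}{\mathcal T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newenvironment{pf}{\smallskip\noindent{\bf Proof.}\ }{\qed\smallskip}

\title{Stably exceptional derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

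\begin{document}

\begin{abstract}
We call a DG category stably exceptional if it is the orthogonal to an exceptional
collection in a category with a full exceptional collection. We prove that the derived
category of an algebra of finite global dimension is stably exceptional if the algebra is
monomial or torsionless-finite (for example, representation-finite). Its class in the
Grothendieck ring of DG categories is then the number of simple modules. The main tool is
a criterion for the existence of a full exceptional collection. We also obtain a completion
theorem for exceptional collections over algebras of global dimension two.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite dimensional algebra of finite global dimension over an algebraically
closed field, with $n$ simple modules. Its bounded derived category $D(A)$ has the same
Grothendieck group as a category with a full exceptional collection of length $n$.
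Nevertheless $D(A)$ may contain no exceptional object at all [Ha]. One can ask whether this
defect disappears when finitely many exceptional objects are adjoined. Namely, is there a
semiorthogonal decomposition
$$\cC=\langle D(A),E_1,...,E_m\rangle ,$$
in which the objects $E_i$ are exceptional and $\cC$ has a full exceptional collection? If
so, we call $D(A)$ {\it stably exceptional}. In this case
$$[D(A)]=n$$
in the Grothendieck ring of DG categories defined in [BoLaLu].

The following earlier results are the closest to this question.

1) The category $D(A)$ is always an admissible subcategory of a category with a full
exceptional collection [Au],[DlRi2]. This was extended to large classes of DG algebras in
[Or2],[Ef]. These theorems do not assert that the orthogonal has such a collection.

2) If $A$ is quasi-hereditary, for example of global dimension at most two [DlRi1], then
$D(A)$ itself has a full exceptional collection.

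3) There is a stably exceptional category without exceptional objects [Ku]. It is an
admissible subcategory in the derived category of a gentle algebra. For gentle algebras the
existence of a full exceptional collection can be read off from the associated marked
surface [ChSch].

We answer the question for two large classes of algebras: $D(A)$ is stably exceptional if
$A$ is monomial, or if $A$ has only finitely many indecomposable torsionless modules
(Theorem 5.1). The second class includes all representation-finite algebras. We also show
that the property is preserved by gluing, by tensor products and by the twisted tensor
products of [Or3]. We do not answer the question for an arbitrary $A$, nor even for an
arbitrary positively graded one. A positive answer in general would imply the Cartan
determinant conjecture.

The exceptional objects $E_i$ come from a general criterion (Theorem 3.2). It applies to a
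triangulated category which has a heart of finite length, enough projectives, and no
morphisms of degree greater than two between simple objects. The category need not be the
derived category of this heart. This allows us to use the criterion for orthogonal
subcategories.

We give two applications. The first one says that over an algebra of global dimension two
every exceptional collection of modules of projective dimension at most one extends to a
full exceptional collection. Bondal's example in [Ku] shows that the bound on the projective
dimension is necessary. The second one concerns the Cartan determinant.

\section{Semiorthogonal decompositions and stably exceptional categories}

The ground field $k$ is algebraically closed. Algebras and modules are finite dimensional,
and modules are right modules. We write $D(A)$ for the bounded derived category of
$A$-modules.

\subsection{Saturated categories}

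A DG category is {\it saturated} if it is smooth, proper, pretriangulated and idempotent
complete. We use the same letter for such a category and for its homotopy category, and by
an equivalence we mean a quasi-equivalence. If $A$ has finite global dimension, then $D(A)$
is saturated.

In a semiorthogonal decomposition $\langle \cA,\cB\rangle$ there are no nonzero morphisms
from $\cB$ to $\cA$. An object $E$ is {\it exceptional} if $\RHom(E,E)=k$. A sequence
$E_1,...,E_m$ of such objects is an {\it exceptional collection} if $\RHom(E_j,E_i)=0$ for
$j>i$. It is {\it full} if it generates the category. For brevity we say that a saturated
category is {\it exceptional} if it has a full exceptional collection.

\begin{prop}[{[BoKa],[Or1]}]
a) A saturated full subcategory of a saturated category $\cC$ is admissible. Conversely, an
admissible subcategory $\cA\subset\cC$ is saturated. Its orthogonals $\cA^\perp$ and
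${}^\perp\cA$ are admissible, and both are equivalent to $\cC/\cA$.

b) Let $\cA$, $\cB$ be saturated and let $\phi$ be a DG bimodule whose values $\phi(X,Y)$,
$X\in\cA$, $Y\in\cB$, have finite dimensional total cohomology. There is a saturated category
$\langle\cA,\cB\rangle$ in which $\phi$ is the bimodule of morphisms from $\cA$ to $\cB$. It
is unique up to an equivalence.
\end{prop}

The category in b) is called the {\it gluing} of $\cA$ and $\cB$ along $\phi$.

\subsection{The Grothendieck ring}

Let $\PT$ be the abelian group with one generator $[\cC]$ for each equivalence class of
saturated categories, and one relation $[\cC]=[\cA]+[\cB]$ for each decomposition
$\cC=\langle\cA,\cB\rangle$. Denote by $\cA\bullet\cB$ the category of perfect modules over
$\cA\otimes\cB$. It is proved in [BoLaLu] that a semiorthogonal decomposition of one factor
induces a semiorthogonal decomposition of this product. Thus $\PT$ is a commutative ring
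with the unit $[D(k)]$. (The ring in [BoLaLu] is built from all pretriangulated categories.
Our identities hold there as well.)

\subsection{Stably exceptional categories}

\begin{defn}
A saturated category $\cA$ is {\it stably exceptional} if it is equivalent to an admissible
subcategory of a saturated category $\cA'$ such that $\cA'$ and $\cA'/\cA$ are exceptional.
\end{defn}

\begin{lemma}
Let $\cA$ be stably exceptional. Then $K_0(\cA)$ is free of some finite rank $n$, we have
$[\cA]=n$ in $\PT$, and the Euler form on $K_0(\cA)$ has determinant $1$.
\end{lemma}

\begin{pf}
These assertions are clear for an exceptional category. Consider the decomposition
$\cA'=\langle\cA^\perp,\cA\rangle$. The Grothendieck groups and the classes in $\PT$ of the
two summands add up. The determinants multiply, because the Euler form of $\cA'$ is block
triangular.
\end{pf}

\begin{lemma}
Let $\cC=\langle\cA,\cB\rangle$ be saturated. If two of the categories $\cA$, $\cB$, $\cC$
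are stably exceptional, then so is the third.
\end{lemma}

\begin{pf}
Let $\phi$ be the bimodule of morphisms from $\cA$ to $\cB$. Assume first that $\cA$ and
$\cB$ are stably exceptional. Choose exceptional categories $\cA'=\langle\cE,\cA\rangle$ and
$\cB'=\langle\cB,\cF\rangle$ with exceptional $\cE$ and $\cF$. Pull $\phi$ back along the
projections $\cA'\to\cA$ and $\cB'\to\cB$, and glue. We obtain an exceptional category
$$\cC'=\langle\cA',\cB'\rangle=\langle\cE,\cC,\cF\rangle .$$
The quotient $\cC'/\cC$ has a semiorthogonal decomposition with the summands $\cE$ and
$\cF$. Hence $\cC$ is stably exceptional.

Now assume that $\cB$ and $\cC$ are stably exceptional. Gluing $\cA$ and $\cB'$ in the same
way we get
$$\cC_1=\langle\cA,\cB'\rangle=\langle\cC,\cF\rangle .$$
By the first part $\cC_1$ embeds in an exceptional category $\cC_2$ with an exceptional
quotient. The category $\cC_2/\cA$ has a semiorthogonal decomposition with the summands
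$\cB'$ and $\cC_2/\cC_1$. Hence $\cA$ is stably exceptional. The remaining case follows by
applying this to $\cC=\langle\cA^\perp,\cA\rangle$, since $\cA^\perp\simeq\cB$.
\end{pf}

\begin{cor}
If $\cA$ and $\cB$ are stably exceptional, then so is $\cA\bullet\cB$.
\end{cor}

\begin{pf}
Take $\cB'=\langle\cB,\cF\rangle$ as above. The categories $\cA\bullet\cB'$ and
$\cA\bullet\cF$ have semiorthogonal decompositions into copies of $\cA$. By Lemma 1.4 they
are stably exceptional, and then so is $\cA\bullet\cB$.
\end{pf}

\section{Quasi-hereditary covers: a first attempt}

Let $A$ be an algebra of finite global dimension. There is an obvious candidate for the
category $\cA'$ in Definition 1.2. By [DlRi2] one can write $A=e\Gamma e$, where $\Gamma$ is
a quasi-hereditary algebra and $e\in\Gamma$ is an idempotent. The category $D(\Gamma)$ is
exceptional, and the projective module $e\Gamma$ generates an admissible subcategory
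equivalent to $D(A)$. Its right orthogonal $\cK$ consists of the complexes whose cohomology
is annihilated by $e$.

This only shows that $[D(A)]+[\cK]$ is an integer. The category $\cK$ has a heart of finite
length, but such a heart does not by itself provide any exceptional objects.

\begin{example}
Take the quiver with arrows $a,c:1\to2$ and $b:2\to1$. We compose paths from left to right.
Let $A$ be the quotient of its path algebra by the relations $cb=ba=0$. The nonzero paths of
positive length are $a,b,c,ab,bc,abc$. The radicals of the two indecomposable projectives
are $P_2\oplus S_2$ and $P_1/P_2$. So the simple modules $S_1$ and $S_2$ have projective
dimensions $3$ and $2$. The Euler form takes the value $2(x+y)^2$ on the class
$x[P_1]+y[P_2]$. Hence $D(A)$ has no exceptional objects.
\end{example}

The number $3$ in this example turns out to be the smallest possible. So we will look for an
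algebra $\Gamma$ of global dimension two.

\section{Hearts of dimension two}

\subsection{Dual pairs}

Let $\cK$ be a triangulated category in which the space $\oplus_i\Hom(X,Y[i])$ is finite
dimensional for all $X,Y$.

\begin{defn}
A {\it dual pair} in $\cK$ consists of two families of objects $(S_v)$ and $(P_v)$, indexed
by the same finite set, with the following properties:

1) $\cK$ is the smallest strictly full triangulated subcategory containing all $S_v$;

2) for $i\leq0$ the space $\Hom(S_v,S_w[i])$ is $k$ if $v=w$, $i=0$, and is zero otherwise;

3) for every $i$ the space $\Hom(P_v,S_w[i])$ is $k$ if $v=w$, $i=0$, and is zero otherwise.

We put $S=\oplus S_v$ and $P=\oplus P_v$. The pair has {\it dimension at most $d$} if
$\Hom(S,S[i])=0$ for $i>d$.
\end{defn}

\begin{thm}
If $\cK$ has a dual pair of dimension at most two, then it has a full exceptional
collection.
\end{thm}

For the simple and projective modules over an algebra this follows from [DlRi1]. Our proof
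adapts an idea of Zacharia [Za], which is to find a simple object of homological dimension
at most one and to remove it. In our situation $P$ may have endomorphisms of negative
degree, and we will find the simple object by looking at the lowest such degree.

By [BBD], 1.3.13--1.3.14, the properties 1) and 2) imply that $\cK$ has a bounded
$t$-structure whose heart $\cH$ is the extension closure of the objects $S_v$. This is an
abelian category of finite length with the simple objects $S_v$. Let $H^i$ be the
corresponding cohomology functors. Note that
$$X\in\cK^{\leq0}\quad\Longleftrightarrow\quad\Hom(X,S[i])=0\ \text{ for all } i<0,$$
because the top cohomology of a nonzero object has a simple quotient. In particular
$P\in\cK^{\leq0}$. By 3) we have $\Hom(P,M[i])=0$ for $M\in\cH$ and $i\neq0$. Hence the
functor $\Hom(P,\cdot)$ is exact on $\cH$, and
$$\Hom(P,X)=\Hom(P,H^0X)\quad\text{for all } X\in\cK .$$

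A morphism $Q\to X$ will be called a {\it cover} if $Q$ is a finite direct sum of the
objects $P_v$ and the map $\Hom(X,S)\to\Hom(Q,S)$ is bijective. A morphism $f$ will be
called {\it radical} if $\Hom(f,S)=0$.

\begin{lemma}
Every $X\in\cK^{\leq0}$ has a cover $Q\to X$. Let $X'\to Q\to X$ be the corresponding exact
triangle. Then $X'\in\cK^{\leq0}$, the morphism $X'\to Q$ is radical, and
$$\Hom(X',S_v[i])=\Hom(X,S_v[i+1])\quad\text{for } i\geq0 .$$
In particular, if $\Hom(X,S[i])=0$ for all $i>0$, then the cover is an isomorphism.
\end{lemma}

\begin{pf}
Let $\oplus S_v^{m_v}$ be the largest semisimple quotient of $H^0X$, and put
$Q=\oplus P_v^{m_v}$. By the remarks above the natural morphism $Q\to\oplus S_v^{m_v}$
lifts to $X$, and any lift is a cover. The three assertions about $X'$ follow from the long
exact sequences for $\Hom(\cdot,S_v)$. Under the last assumption they give
$\Hom(X',S[i])=0$ for all $i$, so that $X'=0$.
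\end{pf}

\subsection{An exceptional simple object}

We now assume that $\cK\neq0$ and that the dual pair has dimension at most two.

\begin{lemma}
There is an index $v$ such that $\Hom(S,S_v[2])=0$.
\end{lemma}

\begin{pf}
The radical endomorphisms form a two-sided ideal $\mathfrak r\subset\End(P)$. We have
$\End(P)=\Hom(P,H^0P)=\End(H^0P)$, and an element of $\mathfrak r$ maps the finite length
object $H^0P$ into its radical. Hence $\mathfrak r$ is nilpotent.

Let $m\geq0$ be the largest integer with $\Hom(P,P[-m])\neq0$. This space is a left
$\End(P)$-module, so it contains a nonzero element annihilated by $\mathfrak r$. Projecting
it to a suitable summand we get an index $v$ and a nonzero morphism
$$z:P\to P_v[-m]$$
such that $f[-m]\cdot z=0$ for every radical morphism $f:P_v\to P$. We claim that $v$ is the
required index.

Fix $w$ and apply Lemma 3.3 twice. We obtain exact triangles
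$$X\to P_w\to S_w,\qquad Q_2\stackrel{f}{\longrightarrow}Q_1\to X,$$
where $Q_1\to X$ is a cover, $f$ is radical, $Q_2\in\cK^{\leq0}$, and
$$\Hom(Q_2,S_u[i])=\Hom(S_w,S_u[i+2])\quad\text{for } i\geq0 .$$
These spaces vanish for $i>0$. By the last assertion of Lemma 3.3 the object $Q_2$ is a
direct sum of the objects $P_u$, and $P_v$ occurs in it $\dim\Hom(S_w,S_v[2])$ times.

The spaces $\Hom(P,S_w[-m-2])$ and $\Hom(P,P_w[-m-1])$ are zero. So the first triangle gives
$\Hom(P,X[-m-1])=0$. Then the second triangle shows that the map
$$\Hom(P,Q_2[-m])\to\Hom(P,Q_1[-m])$$
induced by $f$ is injective. If $P_v$ were a summand of $Q_2$, then $z$ would be a nonzero
element of its kernel. Hence $\Hom(S_w,S_v[2])=0$.
\end{pf}

\begin{lemma}
For this index $v$ the object $S_v$ is exceptional.
\end{lemma}

\begin{pf}
Only the vanishing of $\Hom(S_v,S_v[1])$ needs a proof. Let $U$ be the largest quotient of
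$H^0P_v$ all of whose composition factors are isomorphic to $S_v$. It is nonzero.

Consider an exact sequence $0\to S_v\to\tilde U\to U\to0$ in $\cH$. The morphism $P_v\to U$
lifts to $\tilde U$. The lift factors through $H^0P_v$. It then factors through $U$, because
all composition factors of $\tilde U$ are isomorphic to $S_v$. So the sequence splits, and
$\Hom(U,S_v[1])=0$.

Now choose an exact sequence $0\to S_v\to U\to U'\to0$. It gives the exact sequence
$$\Hom(U,S_v[1])\to\Hom(S_v,S_v[1])\to\Hom(U',S_v[2]),$$
whose last term is zero by Lemma 3.4.
\end{pf}

\subsection{Proof of Theorem 3.2}

We use induction on the number of indices, the case of the empty set being trivial. Take $v$
as above. Since $S_v$ is exceptional, we have $\cK=\langle S_v,\cK'\rangle$ with
$\cK'={}^\perp S_v$. It suffices to construct in $\cK'$ a dual pair of dimension at most
two, indexed by the elements $w\neq v$.

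For $w\neq v$ the graded space $\oplus_i\Hom(S_w,S_v[i])$ is concentrated in degree one. Let
$a_w$ be its dimension. The projection $S'_w$ of $S_w$ to $\cK'$ is then the universal
extension
$$0\to S_v^{a_w}\to S'_w\to S_w\to0 .$$
The projection functor $\cK\to\cK'$ is exact, essentially surjective and annihilates $S_v$.
Hence the objects $S'_w$ have the property 1) in $\cK'$.

For $X\in\cK'$ we have $\Hom(X,S'_u[i])=\Hom(X,S_u[i])$. The objects $P_w$, $w\neq v$, belong
to $\cK'$, so this gives the property 3). Taking $X=S'_w$ we obtain the exact sequence
\begin{multline*}
\Hom(S_v^{a_w},S_u[i-1])\to\Hom(S_w,S_u[i])\to\\
\to\Hom(S'_w,S'_u[i])\to\Hom(S_v^{a_w},S_u[i]).
\end{multline*}
For $i\leq0$ its outer terms vanish, since $u\neq v$. This gives the property 2). For $i>2$
its second and fourth terms vanish, so the new pair has dimension at most two. This proves
the theorem. \qed

\section{Orthogonals to two-term complexes}

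By a {\it two-term complex} over an algebra $\Gamma$ we mean a complex $Q^{-1}\to Q^0$ of
projective modules placed in degrees $-1$ and $0$.

\begin{thm}
Let $\Gamma$ be an algebra of global dimension at most two. Let $\cA\subset D(\Gamma)$ be an
admissible subcategory which is generated, as a thick subcategory, by two-term complexes.
Then $\cA^\perp$ has a full exceptional collection, and $\cA$ is stably exceptional.
\end{thm}

\begin{pf}
Put $\cK=\cA^\perp$. A complex $X$ is right orthogonal to all shifts of $Q^{-1}\to Q^0$ if
and only if the maps
$$\Hom(Q^0,H^iX)\to\Hom(Q^{-1},H^iX)$$
are bijective for all $i$. Therefore $X$ belongs to $\cK$ if and only if all its cohomology
modules do. So the standard $t$-structure restricts to a bounded $t$-structure on $\cK$. Its
heart $\cH$ is an exact abelian subcategory of the category of $\Gamma$-modules, and hence
has finite length.

The classes of the simple objects $S_v$ of $\cH$ form a basis of $K_0(\cK)$. This group is a
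direct summand of $K_0(D(\Gamma))$, so there are only finitely many of them. They have the
properties 1) and 2) of Definition 3.1. Since they are $\Gamma$-modules, we also have
$$\Hom(S_v,S_w[i])=\Ext^i_\Gamma(S_v,S_w)=0\quad\text{for } i>2 .$$

Let $T$ be the image of $\Gamma$ under the left adjoint to the embedding
$\cK\subset D(\Gamma)$. Then $\Hom(T,X[i])=H^iX$ for all $X\in\cK$. It follows that
$T\in\cK^{\leq0}$, that $H^0T$ is a projective generator of $\cH$, and that
$$\End(T)=\Hom(T,H^0T)=\End(H^0T).$$
Idempotents split in $\cK$. So for each $v$ there is a summand $P_v$ of $T$ such that
$H^0P_v$ is the projective cover of $S_v$. These objects have the property 3).

By Theorem 3.2 the category $\cK$ is exceptional. The case $\cA=0$ shows that $D(\Gamma)$ is
exceptional too. Hence $\cA$ is stably exceptional.
\end{pf}

\begin{cor}
Let $\Gamma$ be an algebra of global dimension at most two and let $e\in\Gamma$ be an
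idempotent. If the algebra $A=e\Gamma e$ has finite global dimension, then $D(A)$ is stably
exceptional.
\end{cor}

\begin{pf}
The thick subcategory generated by $e\Gamma$ is equivalent to the category of perfect
complexes over $A$, that is, to $D(A)$. It is admissible by Proposition 1.1, and the theorem
applies.
\end{pf}

\begin{remark}
The heart $\cH$ is a perpendicular category of the kind studied in [GeLe]. More general ways
to induce a $t$-structure on a semiorthogonal summand are given in [KuLiPe].
\end{remark}

\section{Monomial and torsionless-finite algebras}

An algebra is {\it monomial} if it is the quotient of the path algebra of a finite quiver by
an ideal generated by paths of length at least two. A module is {\it torsionless} if it
embeds in a projective module. An algebra is {\it torsionless-finite} if it has finitely
many isomorphism classes of indecomposable torsionless modules. Every representation-finite
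algebra is such; many other examples are collected in [Ri].

\begin{thm}
Let $A$ be an algebra of finite global dimension with $n$ simple modules. Assume that $A$ is
monomial or torsionless-finite. Then $D(A)$ is stably exceptional. In particular $[D(A)]=n$
in $\PT$.
\end{thm}

In view of Corollary 4.2 and Lemma 1.3 this follows from the next two lemmas. The first one
is Auslander's argument [Au].

\begin{lemma}
A torsionless-finite algebra $A$ is of the form $e\Gamma e$, where $\Gamma$ has global
dimension at most two.
\end{lemma}

\begin{pf}
Let $M$ be the direct sum of $A$ and of all indecomposable torsionless modules. Put
$\Gamma=\End_A(M)$ and let $e$ be the projection to $A$. Every $\Gamma$-module is the
cokernel of a map $\Hom_A(M,M_1)\to\Hom_A(M,M_0)$ induced by a morphism $M_1\to M_0$ of
torsionless modules. The kernel $M_2$ of this morphism is again torsionless. Hence
$\Hom_A(M,M_2)$ is projective, and we get a projective resolution of length two.
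\end{pf}

For a monomial algebra we construct $\Gamma$ directly from the paths. An algebra of global
dimension two was attached to ideally ordered monomial algebras in [KaKa]. We need no
condition on the relations.

\begin{lemma}
A monomial algebra $A$ is of the form $e\Gamma e$, where $\Gamma$ has global dimension at
most two and $\dim A$ simple modules.
\end{lemma}

\begin{pf}
Let $W$ be the set of paths which are nonzero in $A$, including those of length zero. It is
a basis of $A$ and is closed under taking subpaths. Let $\Gamma$ be the vector space whose
basis consists of the triples $(p,w,q)$, where $w\in W$, $p$ is an initial subpath of $w$,
and $q$ is a final subpath of $w$. The two subpaths may overlap. Define the product by
$$(p,vq,q)\cdot(q,qu,r)=(p,vqu,r)\quad\text{if } vqu\in W,$$
all other products of basis elements being zero.

This product is associative. Indeed, both bracketings of three composable triples give the
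triple with the glued path if this path is in $W$, and give zero otherwise. The elements
$e_p=(p,p,p)$, $p\in W$, are orthogonal idempotents whose sum is the unit. The formula
$$\deg(p,w,q)=2|w|-|p|-|q|,$$
where $|\cdot|$ is the length, defines a nonnegative grading on $\Gamma$, and the elements
$e_p$ span its part of degree zero. So the simple $\Gamma$-modules are the one-dimensional
tops $S_p$ of the modules $P_p=e_p\Gamma$. If $e$ is the sum of $e_p$ over the paths of
length zero, then $e\Gamma e=A$.

The module $P_p$ has the basis consisting of all triples $(p,w,q)$. Let $a$ be an arrow with
$pa\in W$. Left multiplication by $(p,pa,pa)$ is a morphism $P_{pa}\to P_p$ which sends
$(pa,w,q)$ to $(p,w,q)$. The sum of these morphisms is injective, and its image is spanned by
the triples with $w\neq p$. We get an exact sequence
$$0\to\bigoplus_{a:\ pa\in W}P_{pa}\to P_p\to\Delta_p\to0 .$$
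Thus $\Delta_p$ has projective dimension at most one. It has the basis $(p,p,q)$, where $q$
runs over the final subpaths of $p$.

If $p$ has length zero, then $\Delta_p=S_p$. Otherwise write $p=bp'$, where $b$ is an arrow.
Left multiplication by $(p,p,p')$ is a morphism $P_{p'}\to P_p$. It sends $(p',w,q)$ to
$(p,bw,q)$ if $bw\in W$, and to zero otherwise. Hence it induces a morphism
$\Delta_{p'}\to\Delta_p$, which sends $(p',p',q)$ to $(p,p,q)$. So we have an exact sequence
$$0\to\Delta_{p'}\to\Delta_p\to S_p\to0 .$$
Therefore every simple $\Gamma$-module has projective dimension at most two. This proves the
lemma and the theorem.
\end{pf}

\begin{example}
The algebra $A$ of Example 2.1 has dimension $8$. Hence $D(A)$ is the orthogonal to an
exceptional collection of length $6$ in a category with a full exceptional collection of
length $8$.
\end{example}

\section{Twisted tensor products}

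By Lemma 1.4 and Corollary 1.5 the class of algebras with a stably exceptional derived
category is closed under forming triangular matrix algebras and tensor products. Here we
consider one more operation, which was used in [Or3] to construct algebras of finite global
dimension.

Put $R=k^n$. Let $B=R\oplus I$ and $C=R\oplus J$ be algebras which contain $R$ as a unital
subalgebra, where $I$ and $J$ are two-sided ideals. Let $A$ be the quotient of the free
product of $B$ and $C$ over $R$ by the ideal generated by $JI$. Thus
$$A=B\otimes_RC=R\oplus I\oplus J\oplus(I\otimes_RJ).$$

\begin{prop}
Assume that $B$ and $C$ have finite global dimension. Then so does $A$, and in $\PT$ we have
$$[D(A)]=[D(B)]+[D(C)]-n .$$
If $D(B)$ and $D(C)$ are stably exceptional, then so is $D(A)$.
\end{prop}

The first assertion is contained in [Or3]. The argument below is an explicit case of the
construction which Land and Tamme attach to a pullback square of rings [LaTa].

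\begin{pf}
The subspace $M=B+C\subset A$ is a $C$-$B$-bimodule, because $JI=0$. Consider the triangular
matrix algebra
$$\Gamma=\begin{pmatrix}C&M\\0&B\end{pmatrix}$$
with the diagonal idempotents $e_1$, $e_2$. It has finite global dimension, and
$D(\Gamma)=\langle D(B),D(C)\rangle$. We write a $\Gamma$-module $X$ as the pair
$(Xe_1,Xe_2)$.

The element $1\in M$ defines an embedding of $e_2\Gamma=(0,B)$ in $e_1\Gamma=(C,M)$. Let
$E=(C,M/B)$ be its cokernel. For a module $X$ the complex $\RHom(E,X)$ is $Xe_1\to Xe_2$,
where the map is the action of $1\in M$. For $X=E$ this is the surjection $C\to M/B$ with
the kernel $R$. Hence $E$ is a direct sum of $n$ mutually orthogonal exceptional modules. By
Lemma 1.4 it remains to prove that $E^\perp\simeq D(A)$.

To an $A$-module $N$ we attach the $\Gamma$-module $\rho N=(N,N)$, on which $B$, $C$ and $M$
act as subspaces of $A$. The functor $\rho$ is exact and takes values in $E^\perp$. The
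module $e_1\Gamma$ is contained in $\rho A$, and left multiplication by $I$ identifies
$I\otimes_RE$ with the quotient $(A/C,A/M)$. So there is an exact sequence
$$0\to e_1\Gamma\to\rho A\to I\otimes_RE\to0,$$
whose last term is a sum of summands of $E$. It follows that
$$\RHom(\rho A,\rho N)=\RHom(e_1\Gamma,\rho N)=N .$$
Using free resolutions we see that $\rho$ induces isomorphisms on all $\Ext$ groups. Hence
$\rho:D(A)\to E^\perp$ is fully faithful. In particular $A$ has finite global dimension.

The same exact sequence shows that $\rho A$ is the projection of $e_1\Gamma$ to $E^\perp$.
It is also the projection of $e_2\Gamma$, since $e_1\Gamma/e_2\Gamma=E$. So $\rho A$
generates $E^\perp$ as a thick subcategory, and $\rho$ is an equivalence.
\end{pf}

\section{An application: completion of exceptional collections}

Over a hereditary algebra every exceptional collection is a part of a full one [CB]. In
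global dimension two this fails. In Bondal's example [Ku] the algebra has three simple
modules, and the orthogonal to a certain exceptional module contains no exceptional objects.
The next statement extends the hereditary case and locates the failure.

\begin{cor}
Let $\Gamma$ be an algebra of global dimension at most two. Every exceptional collection in
$D(\Gamma)$ which consists of shifts of two-term complexes is a part of a full exceptional
collection. In particular this holds for collections of modules of projective dimension at
most one.
\end{cor}

\begin{pf}
The collection generates an admissible subcategory $\cA$. By Theorem 4.1 the category
$\cA^\perp$ has a full exceptional collection, which we place to the left of the given one.
\end{pf}

\section{Another application: the Cartan determinant}

The Cartan matrix of $A$ is the matrix of the Euler form in the basis of indecomposable
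projective modules. If $A$ has finite global dimension, then its determinant is $\pm1$. The
Cartan determinant conjecture says that it is $1$. This was proved for algebras of global
dimension two in [Za], and for positively graded algebras, in particular monomial ones, in
[Wi]. It was recently proved for representation-finite algebras over an algebraically closed
field in [En], and for representation-finite Artin algebras in [ChGu].

By Lemma 1.3 the conjecture holds whenever $D(A)$ is stably exceptional. So Theorem 5.1
derives the monomial and the representation-finite cases over $k$ from one property of the
derived category, and also gives the following.

\begin{cor}
A torsionless-finite algebra of finite global dimension has Cartan determinant $1$. In
particular this holds for an algebra of finite global dimension all of whose proper quotients
are representation-finite.
\end{cor}

\begin{pf}
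Only the last assertion needs a comment. An indecomposable torsionless module which is not
projective embeds in the radical of a projective module. So it is annihilated by the right
annihilator of the radical of $A$, which is a nonzero two-sided ideal. Hence $A$ is
torsionless-finite if its proper quotients are representation-finite.
\end{pf}

\end{document}
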